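\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ICOD}{\mathrm{ICOD}}
\newcommand{\Cb}{C_{\mathrm{bdd}}}
\newcommand{\Cf}{C_{<\infty}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\brak}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
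\newtheorem{theoremi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Universality and rigidity for support expansion \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braga, Eisner, and Sherman showed that the poset of support expansion \cstar-algebras on $L^2(\R)$ has uncountable chains and antichains. We prove the optimal form of their theorem: a poset embeds into this one if and only if it embeds into the power set of $\R$. We then show that the order is intrinsic to the algebras, in that a nondegenerate $*$-homomorphism from one nonzero support expansion \cstar-algebra to another exists only when the first is contained in the second. The $2^{2^{\aleph_0}}$ algebras in the poset are pairwise nonisomorphic, even stably, and exactly one pair of them is Morita equivalent.
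\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we find out how many support expansion \cstar-algebras there are, and we classify them. These algebras were introduced by Braga, Eisner, and Sherman \cite{BES}, building on Eisner's dissertation \cite{Eisner}. Each is generated by the operators on $L^2(\R)$ that enlarge supports no faster than a given family of functions allows. They are continuous relatives of uniform Roe algebras; see \cite{BESQuantum} for the precise connection.

The main theorem of \cite{BES} says that the poset of these algebras has uncountable ascending chains, descending chains, and antichains. Two questions remain. The first is quantitative: the constructions guarantee $\aleph_1$ algebras, while the evident upper bound is $2^{\cc}$, where $\cc=2^{\aleph_0}$. The second concerns rigidity: the results of \cite{BES} compare concrete algebras of operators, and they do not exclude that different members of the poset are isomorphic. We answer both questions.

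We first recall the setting. Let $\mu$ be Lebesgue measure and $H=L^2(\R)$. The \emph{support expansion function} of $a\in\cB(H)$ is
\[
\Phi_a(t)=\sup\{\mu(\supp a\xi):\xi\in H,\ \mu(\supp\xi)\le t\},\qquad t\in[0,\infty].
\]
For an increasing $f\colon[0,\infty]\to[0,\infty]$, put $B_f=\{a:\Phi_a,\Phi_{a^*}\le f\}$. If $\cF$ is a nonempty family of such functions that is closed under addition and composition, the norm closure $C_\cF$ of $\bigcup_{f\in\cF}B_f$ is a \emph{support expansion \cstar-algebra}. We write $\PP$ for the set of these algebras, ordered by inclusion.

Our first result replaces \cite[Theorem 8.1]{BES} by a description of all subposets of $\PP$.

\begin{theoremi}[Proved in Section \ref{SecOrder}]\label{ThmOrder}
A poset embeds into $\PP$ if and only if it embeds into $(\cP(\R),\subseteq)$. In particular:
\begin{enumerate}
\item $\PP$ has cardinality $2^\cc$ and has an antichain of that cardinality;
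\item an ordinal is the length of an ascending (or descending) chain in $\PP$ if and only if its cardinality is at most $\cc$;
\item $\PP$ contains every poset of cardinality at most $\cc$, as well as a chain of cardinality greater than $\cc$.
\end{enumerate}
\end{theoremi}

Our main result is that the order on $\PP$ can be read off from the abstract algebras. A $*$-homomorphism $\phi\colon A\to B$ is \emph{nondegenerate} if it carries approximate units of $A$ to approximate units of $B$. For unital algebras this means $\phi(1)=1$.

\begin{theoremi}[Proved in Section \ref{SubsecRigid}]\label{ThmRigid}
Let $A,B\in\PP$ be nonzero. There is a nondegenerate $*$-homomorphism $A\to B$ if and only if $A\subseteq B$ and the two algebras are both unital or both nonunital. In particular, $A\cong B$ if and only if $A=B$.
\end{theoremi}

Some hypothesis on the homomorphism is necessary, because every nonzero member of $\PP$ has a corner isomorphic to $\cB(H)$, and so any two of them embed into each other (Proposition \ref{PropCorner}).

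For Morita equivalence there is a single coincidence. Let $\Cb\in\PP$ be the algebra generated by the bounded constraint functions.

\begin{theoremi}[Proved in Section \ref{SubsecMorita}]\label{ThmMorita}
Distinct $A,B\in\PP$ are never stably isomorphic. They are Morita equivalent if and only if $\{A,B\}=\{\Cb,\cB(H)\}$.
\end{theoremi}

For uniform Roe algebras, rigidity was proved under property A by \v Spakula and Willett \cite{SW}, and for all uniformly locally finite metric spaces in \cite{BBFKVW}. Vignati \cite{Vignati} obtained bijective coarse equivalences, and Zhang \cite{Zhang} treated arbitrary uniformly locally finite coarse spaces. These theorems concern algebras with an atomic diagonal, and their proofs use the matrix entries of a unitary implementing the isomorphism. They do not apply here. In fact every nonzero member of $\PP$ contains $L^\infty[0,1]$, which embeds in no uniform Roe algebra of a uniformly locally finite metric space \cite{BBFVW}.

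Our approach is to measure support expansion by a combinatorial quantity, the \emph{degree}, which counts the nonzero entries in the columns of an operator viewed as an $\R$-by-$\R$ matrix. High degree on a large set forces support expansion (Lemma \ref{LemDegree}), and a homomorphism that is visible on the diagonal cannot lower the degree of a suitably random operator (Theorem \ref{ThmKey}).

Several ingredients have close antecedents. The matrix picture in Section \ref{SubsecMatrix} combines a version of Kwapie\'n's description of operators on $L^0$ \cite{Kwapien} with the regular representation of Feldman and Moore \cite{FM}. Zhang \cite[Section 4]{Zhang} uses fourth moments of random diagonal unitaries to rule out approximation by matrices with short columns, and Lemma \ref{LemMoment}(1) is a form of his estimate. Ozawa \cite{Ozawa} showed that large matrix algebras cannot be approximated by matrices of bounded degree, and Lemma \ref{LemNoBH} is a variant of his Theorem A.

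Throughout, sets are Borel, and relations between sets or functions are meant up to null sets. We identify $L^\infty=L^\infty(\R)$ with the multiplication operators, and we abbreviate $\chi=\chi_{[0,1]}$. Ideals are closed and two-sided. References to \cite{BES} follow the arXiv version.

\section{Some preparatory facts about $\PP$}

As in \cite{BES}, $\ICOD$ is the set of increasing concave functions $f\colon[0,\infty]\to[0,\infty]$ with $f(0)=0$ and $f(\infty)=\lim_{t\to\infty}f(t)$. For these functions $f(t)/t$ is decreasing, so
\begin{equation}\label{EqConcave}
f(\lambda t)\le\lambda f(t)\quad\text{and}\quad f(t)/\lambda\le f(t/\lambda)\qquad(\lambda\ge1).
\end{equation}
The subsets $\ICOD_0$, $\ICOD_{\mathrm{bdd}}$, and $\ICOD_{<\infty}$ consist of the functions that tend to $0$ at $0$, are bounded, and are finite on $[0,\infty)$, respectively. We write $\Cb=C_{\ICOD_{\mathrm{bdd}}}$ and $\Cf=C_{\ICOD_{<\infty}}$. The closure of a family $\cF$ under addition and composition is $\brak\cF$, and $f^{(n)}$ is the $n$th iterate of $f$.

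\begin{definition}
A family $\cF\subseteq\ICOD_0$ is \emph{admissible} if it is closed under addition and composition, contains a nonzero function, and is of one of two types:
\begin{itemize}
\item \emph{bounded type}: all its members are bounded;
\item \emph{linear type}: some member dominates the identity function.
\end{itemize}
In that case we call $C_\cF$ \emph{regular}. The algebras $\Cb$, $\Cf$, and $\cB(H)$ are \emph{exceptional}.

We write $f\preceq\cG$ if some $g\in\cG$ satisfies $f\le g$ on a neighborhood of $0$, and $\cF\preceq\cG$ if this holds for every $f\in\cF$.
\end{definition}

If $\cG$ is admissible, then $\{f\in\ICOD_0:f\preceq\cG\}$ contains the linear functions and is closed under addition and composition. The next statement collects Theorems 5.8 and 6.1 and Propositions 5.13 and 7.3 of \cite{BES}.

\begin{proposition}[\cite{BES}]\label{PropBES}
Every nonzero member of $\PP$ is regular or exceptional. For admissible $\cF$ and $\cG$, we have $C_\cF\subseteq C_\cG$ if and only if $\cF\preceq\cG$ and $\cG$ is of linear type whenever $\cF$ is.
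\end{proposition}

For $a\in\cB(H)$ and $S\subseteq\R$, let $N_a(S)$ be the smallest set $N$ with $\chi_Na\chi_S=a\chi_S$. The map $N_a$ preserves countable unions, and by \cite[Theorem 4.4]{BES},
\begin{equation}\label{EqN}
\Phi_a(t)=\sup\{\mu(N_a(S)):\mu(S)\le t\}.
\end{equation}

A \emph{partial transformation} is a Borel bijection $T$ between subsets of $\R$ such that $T$ and $T^{-1}$ preserve null sets. It defines a partial isometry $u_T$ from $L^2(\dom T)$ onto $L^2(\operatorname{ran}T)$ by
\[
u_T\xi=(dT_*\mu/d\mu)^{1/2}\,\xi\circ T^{-1}.
\]
A \emph{monomial} is an operator $u_Th$ with $h\in L^\infty(\dom T)$. Monomials are closed under products and adjoints.

\begin{lemma}\label{LemBasic}
Let $A\in\PP$ be nonzero.
\begin{enumerate}
\item $A$ contains every monomial $u_Th$ for which $T$ preserves measure and $\mu(\dom T)<\infty$.
\item If $A$ is $\Cf$, $\cB(H)$, or regular of linear type, then (1) holds without the restriction on $\dom T$. In particular $A$ is unital.
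\item Otherwise $A\subseteq\Cb$ and $A$ is nonunital. The projections $\chi_Z$ with $\mu(Z)<\infty$ form an approximate unit for $A$, and each nonzero one is full in $A$.
\item $\Cb$ is the closure of $\bigcup_{\mu(Z)<\infty}\cB(L^2(Z))$, and it is a proper ideal of $\Cf$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial with $T$ measure preserving is controlled by $\min\{t,\mu(\dom T)\}$, as is its adjoint. Since $\min\{t,1\}$ is dominated by a multiple of any nonzero $\ICOD$ function, we get (1) and (2). If $f$ is bounded and $a\in B_f$, then $a=\chi_Za\chi_Z$ for the finite measure set $Z=N_a(\R)\cup N_{a^*}(\R)$. Conversely, every such operator is controlled by a bounded $\ICOD$ function. This gives the approximate unit, which does not converge in norm, and the description of $\Cb$. The latter is an ideal of $\Cf$ by \eqref{EqN}. Finally, any set of finite measure is covered by finitely many measure preserving images of a given nonnull set, which gives fullness.
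\end{proof}

\section{The degree of an operator}\label{SecDegree}

This section develops the tools for our rigidity results. Let $\cD_n$ be the partition of $\R$ into dyadic intervals of length $2^{-n}$.

\subsection{Degree and support expansion}

\begin{definition}
The \emph{degree} of $a\in\cB(H)$ is the function $d_a\colon\R\to\N\cup\{\infty\}$ given by the increasing limit
\[
d_a(y)=\lim_{n\to\infty}\big|\{I\in\cD_n:y\in N_{a^*}(I)\}\big|.
\]
We say that $a$ is \emph{locally finite} if $d_a$ and $d_{a^*}$ are finite almost everywhere.
\end{definition}

Note that $d_{a+b}\le d_a+d_b$, that $d_{a\chi_S}=d_a\chi_S$, and that $d_{\chi_Sa}\le d_a$. Monomials have degree at most $1$.

\begin{lemma}\label{LemDegree}
Suppose that $\Phi_{a^*}\le g_1$ and $\Phi_a\le g_2$, where $g_1,g_2\in\ICOD_{<\infty}$. If $K,m\in(0,\infty)$ and $\mu\{d_a\ge K\}\ge m$, then
\[
m\le 2\,g_1\big(g_2(m)/K\big).
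\]
\end{lemma}

\begin{proof}
As $d_a$ is integer valued, we may assume $K\ge1$. Take $G\subseteq\{d_a\ge K\}$ with $\mu(G)=m$, and put $S=N_a(G)$. Then $\mu(S)\le g_2(m)$. Since $\chi_Ga^*\chi_{\R\setminus S}=0$, we have $G\cap N_{a^*}(I)=G\cap N_{a^*}(I\cap S)$ for every $I$.

Let $G_n$ be the set of $y\in G$ that lie in $N_{a^*}(I)$ for at least $K$ intervals $I\in\cD_n$. Fix $n$ with $(1-e^{-1})\mu(G_n)\ge m/2$. Select each $I\in\cD_n$ independently with probability $1/K$, and let $R$ be the intersection of $S$ with the union of the selected intervals. Then $\EE\mu(R)\le g_2(m)/K$, and each point of $G_n$ belongs to $N_{a^*}(R)$ with probability at least $1-e^{-1}$. By \eqref{EqN} and Jensen's inequality,
\[
m/2\le\EE\,\mu(N_{a^*}(R))\le\EE\,g_1(\mu(R))\le g_1(g_2(m)/K).\qedhere
\]
\end{proof}

\begin{corollary}\label{CorDegree}
Let $a\in B_g$. If $g\in\ICOD_0$, then $a$ is locally finite. If $g\in\ICOD_{<\infty}$, then $d_a$ and $d_{a^*}$ are bounded outside a set of finite measure.
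\end{corollary}

\begin{proof}
For the first claim, let $K\to\infty$ in Lemma \ref{LemDegree}. For the second, choose $\lambda>0$ with $g(t)\le\lambda(1+t)$, and take $K=4\lambda^2$. The lemma gives $m\le2\lambda+(1+m)/2$, so $\mu\{d_a\ge K\}\le4\lambda+1$. The same applies to $a^*$.
\end{proof}

\subsection{Locally finite operators as matrices}\label{SubsecMatrix}

We use the standard fact that an operator $c$ with $cL^\infty c^*\subseteq L^\infty$ and $c^*L^\infty c\subseteq L^\infty$ is a monomial. (We have $|c|\in L^\infty$, and the polar part of $c$ implements an isomorphism between two corners of $L^\infty$. By von Neumann's point realization theorem, this isomorphism comes from a partial transformation.)

\begin{lemma}\label{LemStructure}
If $b$ is locally finite, then $\R$ has a countable partition into sets $G$ on each of which $d_b$ has a constant value $k$ and
\begin{equation}\label{EqDecomp}
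b\chi_G=\sum_{i=1}^k u_{T_i}h_i,
\end{equation}
where the $T_i$ have pairwise disjoint ranges.
\end{lemma}

\begin{proof}
Suppose first that $d_c\le1$. For each $n$ the sets $N_{c^*}(I)$, $I\in\cD_n$, are disjoint. Hence $chc^*$ commutes with every dyadic $\chi_I$ when $h\in L^\infty$, and so $cL^\infty c^*\subseteq L^\infty$. This inclusion in turn shows that $N_{c^*}$ takes disjoint sets to disjoint sets. It also shows that $c$ is a monomial if in addition $d_{c^*}\le1$.

Now partition $\R$ according to the first level $n$ at which the count defining $d_b(y)$ reaches its limit, and according to the intervals $I_1,\dots,I_k\in\cD_n$ that are counted. For each piece $G$ we have
\[
b\chi_G=\sum_{i=1}^kc_i,\qquad c_i=\chi_{I_i}b\chi_G,\qquad d_{c_i}\le1.
\]
Fix $c=c_i$. Since $d_{c^*}$ is finite, the same construction applies to $c^*$. It yields a countable partition into sets $G'$, with finitely many disjoint intervals $I'_j$ for each, such that $\chi_{G'}c=\sum_j\chi_{G'}c\chi_{I'_j}$ and the adjoint of every summand has degree at most $1$. These summands are therefore monomials. The sets $G''=N_{c^*}(G')\cap I_j'$ are pairwise disjoint, $c$ vanishes outside their union, and $c\chi_{G''}=\chi_{G'}c\chi_{I'_j}$. Refining $G$ in this way for each $i$ completes the proof.
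\end{proof}

Locally finite operators form a $*$-algebra. Indeed, given $a$ and $b$, refine the partition for $b$ so that each $T_i$ has range in one piece of the partition for $a$. Then each $ab\chi_G$ is a finite sum of monomials. We denote the norm closure of this $*$-algebra by $\cL$. By Corollary \ref{CorDegree}, $\cL$ contains every regular member of $\PP$.

For $a\in\cB(H)$, put $\E_n(a)=\sum_{I\in\cD_n}\chi_Ia\chi_I$. Let $\E(a)$ be the weak operator limit of $\E_n(a)$ along a fixed free ultrafilter. Then $\E$ is a conditional expectation of $\cB(H)$ onto $L^\infty$. For a monomial, $\E_n(u_Th)$ converges strongly to $h\chi_{\{y:Ty=y\}}$. Since $\E_n(b)\chi_G=\E_n(b\chi_G)$, Lemma \ref{LemStructure} and approximation give
\begin{equation}\label{EqLimit}
\E_n(a)\to\E(a)\text{ strongly},\qquad a\in\cL.
\end{equation}

Let $(\delta_y)_{y\in\R}$ be the standard basis of $\ell^2(\R)$. For a locally finite $b$ and $y\in G$, define the \emph{$y$th column} of $b$ by
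\[
b\delta_y=\sum_{i}h_i(y)\delta_{T_iy}\in\ell^2(\R),
\]
using \eqref{EqDecomp}. It has at most $d_b(y)$ nonzero coordinates, and $b=0$ if almost all its columns vanish. For every partial transformation $T$, the formula for $\E$ on monomials gives
\begin{equation}\label{EqEntry}
\langle b\delta_y,\delta_{Ty}\rangle=\E(u_T^*b)(y)\qquad\text{for a.e. }y\in\dom T.
\end{equation}
So the columns do not depend on the decomposition, up to a null set of $y$.

\begin{proposition}\label{PropMatrix}
Let $D$ be a separable \cstar-subalgebra of $\cL$. There are a countable inverse semigroup of partial transformations, an invariant conull set, and for each orbit $O$ in that set a representation $\lambda_O$ of $D$ on $\ell^2(O)$, such that the vectors $a\delta_y:=\lambda_O(a)\delta_y$, $y\in O$, satisfy \eqref{EqEntry} for each $a\in D$.
\end{proposition}

\begin{proof}
The identity $(u_Th)(u_{T'}h')=u_{TT'}(h\circ T')h'$ shows that the matrix of a product of locally finite operators is the product of the matrices. We also have $\E(u_Tcu_T^*)(Ty)=\E(c)(y)$, first for monomials $c$ and then for locally finite $c$. Taking $c=b^*u_T$ and using \eqref{EqEntry}, we see that the matrix of $b^*$ is the conjugate transpose of the matrix of $b$.

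Choose a countable $\mathbb Q(i)$-$*$-algebra $D_0$ of locally finite operators whose closure contains $D$, and a countable inverse semigroup $\Sigma$ containing the identity map. We may arrange that the decompositions \eqref{EqDecomp} for $D_0$ use only members of $\Sigma$, and that $u_T\in D_0$ for $T\in\Sigma$. After discarding a $\Sigma$-invariant null set, the matrix identities for $D_0$ hold everywhere, and so does
\[
\|bw\delta_y\|^2=\E(w^*b^*bw)(y)\le\|b\|^2\E(w^*w)(y)=\|b\|^2\|w\delta_y\|^2,\qquad b,w\in D_0.
\]
The vectors $w\delta_y$ are dense in $\ell^2(O)$, where $O$ is the orbit of $y$. Hence we have a contractive $*$-homomorphism on $D_0$, which extends to its closure. Equation \eqref{EqEntry} passes to norm limits.
\end{proof}

By \eqref{EqEntry}, the column $a\delta_y$ of $a\in\cL$ is independent of all choices, up to a null set of $y$. We may therefore enlarge $D$ in the course of an argument, and we will no longer mention it. Note that
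\begin{equation}\label{EqInner}
\langle a\delta_y,b\delta_y\rangle=\E(b^*a)(y),\qquad a,b\in\cL.
\end{equation}

\begin{lemma}\label{LemIdeal}
The set $J=\{a\in\cL:\E(a^*a)=0\}$ is an ideal of $\cL$ that contains no nonzero $\chi_S$. If $q\in\cL\setminus J$ is a projection, then $\chi_Sq\chi_S\ge c\chi_S$ for some $c>0$ and some $S$ with $0<\mu(S)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{EqInner}, $a\in J$ if and only if $\lambda_O(a)=0$ for almost every orbit. This gives the first claim.

For the second, choose $c>0$ so that $\{\E(q)>3c\}$ is nonnull, and a locally finite $b$ with $\|q-b\|\le c$. This set has a nonnull subset $S$, contained in one piece $G$ from Lemma \ref{LemStructure} and in one small dyadic interval $I$, such that for $y\in S$ each $T_iy$ either equals $y$ or lies outside $I$. Then $\chi_Sb\chi_S=\E(b)\chi_S$. Thus $\|\chi_Sq\chi_S-\E(q)\chi_S\|\le2c$, and the claim follows.
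\end{proof}

\subsection{Two fourth moment estimates}

Let $\Omega$ be any set. If $\zeta,\eta\in\ell^2(\Omega)$ and $\zeta$ has at most $d$ nonzero coordinates, then H\"older's inequality gives
\begin{equation}\label{EqHolder}
|\langle\zeta,\eta\rangle|\le d^{1/4}\|\zeta\|_2\|\eta\|_4.
\end{equation}
We will bound degrees from below by producing vectors $\eta$ with small $\ell^4$ norm.

\begin{lemma}\label{LemMoment}
${}$
\begin{enumerate}
\item Let $p_1,\dots,p_K$ be orthogonal projections on $\ell^2(\Omega)$, let $\eta_i$ be in the range of $p_i$, and let the $\eps_i$ be independent uniform signs. Then
\[
\EE\Big\|\sum_i\eps_i\eta_i\Big\|_4^4\le3\sum_i\|\eta_i\|_2^4.
\]
\item Let $\psi\colon M_K(\C)\to\cB(\ell^2(\Omega))$ be a $*$-homomorphism, let $\|\xi\|_2\le1$, and let $u$ be a Haar random unitary in $M_K(\C)$. Then $\EE\|\psi(u)\xi\|_4^4\le6/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
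(1): For $z\in\Omega$ we have $|\eta_i(z)|\le\|\eta_i\|_2\|p_i\delta_z\|_2$ and $\sum_i\|p_i\delta_z\|_2^2\le1$. By Khintchine's inequality and Cauchy--Schwarz,
\[
\tfrac13\EE\Big|\sum_i\eps_i\eta_i(z)\Big|^4\le\Big(\sum_i|\eta_i(z)|\,\|\eta_i\|_2\|p_i\delta_z\|_2\Big)^2\le\sum_i|\eta_i(z)|^2\|\eta_i\|_2^2.
\]
Now sum over $z$.

(2): The distribution of $u$ is unchanged by left multiplication with random diagonal signs. So (1) bounds the expectation by $3\sum_i\EE\|\psi(e_{ii}u)\xi\|_2^4$. There is a positive matrix $\sigma$ of trace at most $1$ with $\|\psi(e_{ii}u)\xi\|_2^2=\langle\sigma v,v\rangle$, where $v=u^*e_i$ is uniform on the unit sphere of $\C^K$. By convexity, $\EE\langle\sigma v,v\rangle^2\le\EE|v_1|^4=2/(K(K+1))$.
\end{proof}

\begin{corollary}\label{CorSigns}
Let $S$ be a bounded set and $\phi\colon L^\infty(S)\to\cL$ a $*$-homomorphism such that $\max_{I\in\cD_n}\E\phi(\chi_{I\cap S})\to0$ almost everywhere. Given $\eps>0$ and a set $Y$ of finite measure, there is $w\in L^\infty(S)$ with $|w|=\chi_S$ such that $\|\phi(w)\delta_y\|_4\le\eps$ on at least half of $Y$.
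\end{corollary}

\begin{proof}
Let $w=\sum_{I\in\cD_n}\eps_I\chi_{I\cap S}$ with random signs. By Lemma \ref{LemMoment}(1) and \eqref{EqInner},
\[
\EE\int_Y\|\phi(w)\delta_y\|_4^4\,dy\le3\int_Y\sum_I\big(\E\phi(\chi_{I\cap S})\big)^2\le3\int_Y\max_I\E\phi(\chi_{I\cap S}).
\]
The right-hand side tends to $0$ by dominated convergence. Apply Markov's inequality.
\end{proof}

\section{Homomorphisms and growth at $0$}\label{SecKey}

The goal of this section is the following theorem, which is the core of the paper.

\begin{theorem}\label{ThmKey}
Let $f\in\ICOD_0$ be nonzero and let $\cG$ be admissible. If there is a $*$-homomorphism $\phi\colon\chi C_{\brak f}\chi\to C_\cG$ with $\E\phi(\chi)\ne0$, then $f\preceq\cG$.
\end{theorem}

Neither $\phi$ nor $\E$ is assumed to be normal, so we first show that their composition is countably additive where we need it to be. The separability argument in the next proof is a classical one; compare \cite{FF}.

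\begin{lemma}\label{LemAdditive}
Let $D\subseteq\cB(H)$ be a \cstar-algebra and $\phi\colon D\to\cL$ a $*$-homomorphism. Let $(p_k)_{k\in\N}$ be orthogonal projections with strong sum $p$. Then $\E\phi(p)=\sum_k\E\phi(p_k)$ almost everywhere in each of the following cases.
\begin{enumerate}
\item[(a)] $p_k=\chi_{S_k}$ with $S_k\subseteq[0,1]$, and $D$ contains $u_T$ for every measure preserving partial transformation $T$ of $[0,1]$.
\item[(b)] The $p_k$ enumerate the $\chi_{[n,n+1]}$, $n\in\mathbb Z$, and $D$ is a nonzero unital member of $\PP$.
\item[(c)] The $p_k$ have rank one, and $D\supseteq\cB(pH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $p_M=\sum_{k\in M}p_k$ is in $D$ for all $M\subseteq\N$. Put $r_n=\sum_{k\ge n}p_k$. We claim that $D$ contains uncountably many partial isometries $v_t$ with $v_t^*v_t\ge p$ such that, for $s\neq t$, the ranges of $v_sr_n$ and $v_tr_n$ are orthogonal when $n$ is large.

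In case (a), take a measure preserving automorphism of $[0,1]$ that carries each $\bigcup_{k\ge n}S_k$ onto an initial interval, and follow it by rotation through $t\in[0,1)$. In cases (b) and (c), take uncountably many injections $\sigma_t\colon\N\to\N$ whose ranges have pairwise finite intersections. Let $v_t$ carry $p_k$ onto $p_{\sigma_t(k)}$, by a translation in case (b).

Let $q$ be the strong limit of the decreasing sequence $\phi(r_n)$. The partial isometries $\phi(v_t)q$ have initial projection $q$ and pairwise orthogonal ranges. As $H$ is separable, $q=0$. Hence $\phi(p_M)=\sum_{k\in M}\phi(p_k)$ strongly for every $M$.

For $\xi\in H$, it follows that $M\mapsto\langle\E_n(\phi(p_M))\xi,\xi\rangle$ is a finite measure on $\N$. By \eqref{EqLimit}, these measures converge on every $M$ to $\langle\E(\phi(p_M))\xi,\xi\rangle$. A finite setwise limit of a sequence of finite measures is countably additive, by Nikod\'ym's theorem \cite[III.7.4]{DS}. This proves the lemma.
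\end{proof}

\begin{corollary}\label{CorChi}
If $A\in\PP$ and $\phi\colon A\to\cL$ is a $*$-homomorphism with $\phi(A)\not\subseteq J$, then $\E\phi(\chi)\ne0$.
\end{corollary}

\begin{proof}
Suppose $\phi(\chi)\in J$. If $A$ is nonunital, then $\chi$ is full, so $\phi(A)\subseteq J$. If $A$ is unital, then $\phi(\chi_{[n,n+1]})\in J$ for every $n$, as these projections are equivalent. So $\phi(1)\in J$ by Lemma \ref{LemAdditive}(b), and again $\phi(A)\subseteq J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmKey}]
Replacing $f$ by an integer multiple, we may assume that $f(t)\ge t$ on $[0,1]$. For $S\subseteq[0,1]$, put $\kappa(S)=\E\phi(\chi_S)\in L^\infty$. By Lemma \ref{LemAdditive}(a), $\kappa$ is countably additive, and it vanishes on null sets. The functions
\[
\alpha_n=\max\{\kappa(I):I\in\cD_n,\ I\subseteq[0,1]\}
\]
decrease to a limit $\alpha$. We consider two cases.

\medskip
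\emph{Case 1: $\alpha\ne0$.} Choose $c\in(0,1)$ and a set $Y$ with $0<\mu(Y)<\infty$ on which $\alpha>c$. We first find disjoint intervals $F_n\in\cD_n$ in $[0,1]$, for $n\ge n_0$, such that
\begin{equation}\label{EqYn}
Y_n=\{y\in Y:\kappa(F_n)(y)>c\}\quad\text{satisfies}\quad\mu(Y_n)\ge2^{-n-1}\mu(Y).
\end{equation}
The finite measure $S\mapsto\int_Y\kappa(S)$ is absolutely continuous. So there is $n_0\geq 1$ such that $\kappa(S)\le c$ on at least half of $Y$ whenever $\mu(S)\le2^{1-n_0}$. Apply this to the union $S$ of the intervals chosen before stage $n$. At each point $y$ of that half, some $I\in\cD_n$ has $\kappa(I)(y)>c$. This $I$ is not contained in $S$, so it is disjoint from $S$. There are at most $2^n$ candidates for $I$, and one of them satisfies \eqref{EqYn}.

Choose $x_n\in(0,2^{-n}]$ with $f(x_n)=2^{-n}$, and put $K_n=\lfloor2^{-n}/x_n\rfloor$. Thus $K_n\ge1$ and $K_n\ge2^{-n-1}/x_n$. Divide $F_n$ into $K_n$ equal intervals. The translations between them span a copy of $M_{K_n}(\C)$ with unit $\chi_{F_n}$ inside $\chi C_{\brak f}\chi$. By Lemma \ref{LemMoment}(2), Fubini's theorem, and Markov's inequality, this copy contains a unitary $u_n$ such that
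\begin{equation}\label{EqFlat}
\|\phi(u_n)\delta_y\|_4^4\le12/K_n
\end{equation}
on a set $Y_n'\subseteq Y_n$ of measure at least $m_n:=2^{-n-2}\mu(Y)$.

Let $u=\sum_nu_n$, a strong sum. We check that $u\in B_{3f}$. If $\mu(S)=t\in(0,\infty)$, then
\[
\mu(N_u(S))\le\sum_n\min\{K_n\mu(S\cap F_n),\,2^{-n}\}.
\]
When $x_n>t$ we have $K_n\le f(x_n)/x_n\le f(t)/t$, so these terms contribute at most $f(t)$. When $x_n\le t$ we have $2^{-n}\le f(t)$, so these terms contribute at most $2f(t)$. The same estimate holds for $u^*$.

So $\phi(u)$ is defined, and there are $g\in\cG$ and $b\in B_g$ with $\|b-\phi(u)\|\le c/2$. Since $u_n^*u=\chi_{F_n}$, equation \eqref{EqInner} gives
\[
|\langle b\delta_y,\phi(u_n)\delta_y\rangle|\ge\kappa(F_n)(y)-c/2\ge c/2,\qquad y\in Y_n'.
\]
As $\|b\|\le2$, it follows from \eqref{EqHolder} and \eqref{EqFlat} that $d_b\ge\gamma K_n$ on $Y_n'$, where $\gamma=(c/4)^4/12$. We have $m_n/K_n\le\mu(Y)x_n/2$, so Lemma \ref{LemDegree} and \eqref{EqConcave} yield
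\[
m_n\le2g\Big(\frac{g(m_n)}{\gamma K_n}\Big)\le\frac2\gamma\,g^{(2)}\Big(\frac{m_n}{K_n}\Big)\le\frac{2}{\gamma}\max\{1,\mu(Y)\}\,g^{(2)}(x_n).
\]
Since $m_n=f(x_n)\mu(Y)/4$, there is an integer $C$ with $f(x_n)\le Cg^{(2)}(x_n)$ for all $n\ge n_0$. For $x_{n+1}\le t\le x_n$ we obtain $f(t)\le2f(x_{n+1})\le2Cg^{(2)}(t)$. As $x_n\to0$, this shows that $f\preceq\cG$.

\medskip
\emph{Case 2: $\alpha=0$.} Here we use only the restriction of $\phi$ to $L^\infty[0,1]$. Integrating $\kappa$ over a suitable set gives a nonzero, finite, absolutely continuous measure. Hence there are disjoint sets $S_1,S_2,\ldots\subseteq[0,1]$ with $\kappa(S_k)\ne0$. We make the following choices, in order.
\begin{enumerate}
\item[(i)] Choose $c_k\in(0,1)$, $m_k\in(0,\infty)$, and a set $Y_k$ of measure $2m_k$ on which $\kappa(S_k)>c_k$.
\item[(ii)] Choose $g_k\in\cG$ and $b_k\in B_{g_k}$ with $\|b_k-\phi(\chi_{S_k})\|\le c_k/8$.
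\item[(iii)] Choose $t_k>0$ with $2g_k(t_k)<m_k$.
\item[(iv)] Choose positive $s_k$, decreasing to $0$, with $f(s_k)\le t_{k+1}$.
\item[(v)] Choose $L_k\ge1$ with $g_k(m_k)/L_k\le s_k$.
\item[(vi)] Using Corollary \ref{CorSigns}, choose $w_k\in L^\infty(S_k)$ with $|w_k|=\chi_{S_k}$ such that $\|\phi(w_k)\delta_y\|_4\le c_k/(16L_k^{1/4})$ on a set $Y_k'\subseteq Y_k$ of measure $m_k$.
\end{enumerate}
Put $w=\sum_kw_k\in L^\infty[0,1]$, and choose $g\in\cG$ and $b\in B_g$ with $\|b-\phi(w)\|\le1/2$. Write
\[
bb_k=\phi(w_k)+(b-\phi(w))\phi(\chi_{S_k})+b\,(b_k-\phi(\chi_{S_k})).
\]
Both $\phi(w_k)\delta_y$ and $\phi(\chi_{S_k})\delta_y$ have squared norm $\kappa(S_k)(y)\le1$. So on $Y_k'$ we have
\[
|\langle bb_k\delta_y,\phi(w_k)\delta_y\rangle|\ge\kappa(S_k)(y)-\tfrac12\kappa(S_k)(y)-c_k/4\ge c_k/4.
\]
As $\|bb_k\|\le4$, it follows from \eqref{EqHolder} and (vi) that $d_{bb_k}\ge L_k$ on $Y_k'$. Now $\Phi_{(bb_k)^*}\le g_k\circ g$ and $\Phi_{bb_k}\le g\circ g_k$. By Lemma \ref{LemDegree}, \eqref{EqConcave}, and (v),
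\[
m_k\le2\,g_k\Big(g\big(g(g_k(m_k))/L_k\big)\Big)\le2\,g_k\big(g^{(2)}(s_k)\big).
\]
By (iii), $g^{(2)}(s_k)>t_k$ for every $k$. For $s_{k+1}\le t\le s_k$ we therefore have $f(t)\le t_{k+1}<g^{(2)}(s_{k+1})\le g^{(2)}(t)$. So $f\preceq\cG$.
\end{proof}

\section{The exceptional elements of $\PP$}\label{SecExceptional}

Theorem \ref{ThmKey} will separate the regular algebras from one another. The three exceptional algebras need their own arguments, which we give in this section.

\begin{theorem}\label{ThmExceptional}
${}$
\begin{enumerate}
\item There is no unital $*$-homomorphism $\cB(H)\to\Cf$.
\item There is no unital $*$-homomorphism $\Cf\to C_{\ICOD_0}$.
\item If $\cG$ is admissible of bounded type, there is no nondegenerate $*$-homomorphism $\Cb\to C_\cG$.
\end{enumerate}
\end{theorem}

Two lemmas come first. Call an operator on $\ell^2(\Omega)$ \emph{column bounded} if there is a finite bound on the number of nonzero entries in the columns of its matrix.

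\begin{lemma}\label{LemNoBH}
If $\psi\colon\cB(H)\to\cB(\ell^2(\Omega))$ is a $*$-homomorphism whose range lies in the norm closure of the column bounded operators, then $\psi=0$.
\end{lemma}

\begin{proof}
Suppose $\psi\neq0$. Let $q_1,q_2,\dots$ be orthogonal projections of infinite rank. Each is equivalent to $1$, so there is a unit vector $\xi_k$ in the range of $\psi(q_k)$. Choose $\xi_k'$ with finitely many, say $N_k$, nonzero coordinates and $\|\xi_k-\xi'_k\|\le1/8$. The algebra $q_k\cB(H)q_k$ contains a unital copy of $M_{kN_k}(\C)$. By Lemma \ref{LemMoment}(2), it contains a unitary $u_k$ with $\|\psi(u_k)\xi_k\|_4^4\le6/(kN_k)$.

Let $u=\sum_ku_k$. Choose $b$ with $\|b-\psi(u)\|\le1/4$ and at most $N$ nonzero entries in each column. Then $b\xi_k'$ has at most $NN_k$ nonzero coordinates, and it lies within $1/2$ of the unit vector $\psi(u)\xi_k=\psi(u_k)\xi_k$. By \eqref{EqHolder}, $1/2\le2(6N/k)^{1/4}$ for all $k$, which is impossible.
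\end{proof}

\begin{lemma}\label{LemInfinity}
If $\phi\colon\cB(H)\to\Cf$ is a $*$-homomorphism, then $\mu\{\E\phi(1)>c\}<\infty$ for every $c>0$.
\end{lemma}

\begin{proof}
Otherwise there is a character $\omega$ of $L^\infty$ such that $\omega(\E\phi(1))\ge c$ and $\omega(\chi_Z)=0$ whenever $\mu(Z)<\infty$. Let $\pi$ be the GNS representation of $\Cf$ for the state $\omega\circ\E$, with cyclic vector $\xi_0$. Then $\pi\circ\phi\ne0$. The state vanishes on the ideal $\Cb$, so $\pi(\Cb)=0$.

We claim that the monomials in $\Cf$ span a dense subspace modulo $\Cb$. Let $b\in B_g$ with $g\in\ICOD_{<\infty}$. By Corollary \ref{CorDegree}, there are an integer $K$ and a set $Z$ of finite measure such that $b'=(1-\chi_Z)b(1-\chi_Z)$ and its adjoint have degree at most $K$. Moreover $b-b'\in\Cb$. Using the order of $\R$, label each nonzero matrix entry of $b'$ by its rank among the nonzero entries of its column and its rank among those of its row. The entries with a given label lie on the graph of a partial transformation, and they are bounded by $\|b'\|$. So $b'$ is a sum of at most $K^2$ monomials $v$. The matrix of each $v$ vanishes wherever that of $b'$ does. Hence $N_v(S)\subseteq N_{b'}(S)$ for all $S$, and likewise for the adjoints. Thus $v\in B_g$, proving the claim.

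For monomials $v=u_Th$ and $v'=u_{T'}h'$ in $\Cf$, we have
\[
\langle\pi(v)\xi_0,\pi(v')\xi_0\rangle=\omega(h)\overline{\omega(h')}\,\omega(\chi_{\{T=T'\}}),
\]
and the last factor is $0$ or $1$. So these two vectors are orthogonal or proportional. Choosing one unit vector on each nonzero line $\C\pi(v)\xi_0$ gives an orthonormal basis of the GNS space. In this basis, the image of a monomial has at most one nonzero entry in each column. So $\pi(\Cf)$ lies in the closure of the column bounded operators, contradicting Lemma \ref{LemNoBH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExceptional}]
(1): This is immediate from Lemma \ref{LemInfinity}.

(2): Suppose $\phi$ is such a homomorphism, and put $\kappa(S)=\E\phi(\chi_S)$. By Lemma \ref{LemAdditive}(b), $\kappa([-N,N])$ increases to $1$ almost everywhere. By Lemma \ref{LemInfinity}, applied to $\cB(L^2[-N,N])\subseteq\Cf$, each $\kappa([-N,N])$ is at most $1/4$ outside a set of finite measure. So we can choose $N_1<N_2<\cdots$ such that, for $S_k=[-N_{k+1},N_{k+1}]\setminus[-N_k,N_k]$, we have $\kappa(S_k)>1/2$ on a set $Y_k$ of measure $2$.

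Fix $k$, and let $e_r$ be the projection onto the span of the first $r$ vectors in an orthonormal basis of $L^2(S_k)$. For each interval $I$,
\[
\kappa(I\cap S_k)(y)^{1/2}=\|\phi(\chi_{I\cap S_k})\delta_y\|\le\|\chi_Ie_r\|+\E\phi(\chi_{S_k}-e_r)(y)^{1/2}.
\]
The last term tends to $0$ almost everywhere as $r\to\infty$, by Lemma \ref{LemAdditive}(c). For fixed $r$, we have $\max_{I\in\cD_n}\|\chi_Ie_r\|\to0$ as $n\to\infty$. So Corollary \ref{CorSigns} applies. It gives $w_k$ with $|w_k|=\chi_{S_k}$ and $\|\phi(w_k)\delta_y\|_4^4\le1/k$ on a subset of $Y_k$ of measure $1$.

Put $w=\sum_kw_k\in L^\infty\subseteq\Cf$. Choose $g\in\ICOD_0$ and $b\in B_g$ with $\|b-\phi(w)\|\le1/4$. On $Y_k$ we have $|\langle b\delta_y,\phi(w_k)\delta_y\rangle|\ge1/4$. By \eqref{EqHolder}, $d_b\ge k/8^4$ on a set of measure $1$. Lemma \ref{LemDegree} then gives $1\le2g(8^4g(1)/k)$ for all $k$, contradicting $g\in\ICOD_0$.

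(3): Suppose $\phi$ is such a homomorphism. By nondegeneracy $\phi(\Cb)\not\subseteq J$, so $\E\phi(\chi)\ne0$. By Lemma \ref{LemAdditive}(c), $\phi(e)\notin J$ for some rank one projection $e$. This then holds for all of them, since they are equivalent in $\cK(H)\subseteq\Cb$. Let $e_k$ be the projection onto $\C\chi_{[k,k+1]}$, and put $q_k=\phi(e_k)$.

Fix $k$. By Lemma \ref{LemIdeal}, there are a nonnull set $S$ and $c>0$ such that $\|q_k\zeta\|\ge c$ for all unit vectors $\zeta\in L^2(S)$. Choose $g\in\cG$ and $b\in B_g$ with $\|b-q_k\|\le c/4$. Then choose such a $\zeta$ with support so small that $Z_k=\supp b\zeta$ has measure at most $2^{-k}$. The unit vector $\xi_k=q_k\zeta/\|q_k\zeta\|$ is in the range of $q_k$, and $\|(1-\chi_{Z_k})\xi_k\|\le1/4$.

The set $Z=\bigcup_kZ_k$ has finite measure. By nondegeneracy, some $W$ of finite measure satisfies $\|(1-\phi(\chi_W))\chi_Z\|\le1/4$. Hence $\|(1-\phi(\chi_W))\xi_k\|\le1/2$, and
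\[
1/2\le\|\phi(\chi_W)\xi_k\|\le\|\chi_We_k\|=\mu(W\cap[k,k+1])^{1/2}
\]
for every $k$. This contradicts $\mu(W)<\infty$.
\end{proof}

\section{The classification of support expansion \cstar-algebras}

We now assemble the preceding results, and then show that nondegeneracy cannot be omitted from Theorem \ref{ThmRigid}.

\subsection{Nondegenerate homomorphisms}\label{SubsecRigid}

\begin{proof}[Proof of Theorem \ref{ThmRigid}]
If $A\subseteq B$ and both are unital or both are nonunital, then they share an approximate unit by Lemma \ref{LemBasic}. So the inclusion is nondegenerate.

Conversely, let $\phi\colon A\to B$ be nondegenerate. If $A$ is unital, so is $B$. Suppose that $B$ is unital and $A$ is not. The projections $\phi(\chi_Z)$ converge to $1$ in norm, so $\phi(\chi_Z)=1$ for some $Z$ of finite measure. If $Z'$ is disjoint from $Z$ and has the same measure, then $\phi(\chi_{Z'})$ is both orthogonal and equivalent to $1$, which is absurd. So both algebras are unital or both are nonunital.

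It remains to show that $A\subseteq B$. This is automatic if $B$ is $\cB(H)$ or $\Cb$. If $B=\Cf$, then $A\ne\cB(H)$ by Theorem \ref{ThmExceptional}(1), and so $A\subseteq B$. Finally let $B=C_\cG$ with $\cG$ admissible. By parts (2) and (3) of Theorem \ref{ThmExceptional}, $A$ is not exceptional. So $A=C_\cF$ with $\cF$ admissible and of the same type as $\cG$. Since $B\not\subseteq J$, nondegeneracy gives $\phi(A)\not\subseteq J$. By Corollary \ref{CorChi} and Theorem \ref{ThmKey}, $\cF\preceq\cG$. Now Proposition \ref{PropBES} gives $A\subseteq B$.

The last statement follows by applying this to an isomorphism and its inverse.
\end{proof}

\subsection{Morita equivalence}\label{SubsecMorita}

We use two standard facts. Morita equivalent \cstar-algebras have isomorphic lattices of ideals. If they are unital, each is isomorphic to a full corner of a matrix algebra over the other \cite[Proposition 2.1]{Rieffel}.

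\begin{proof}[Proof of Theorem \ref{ThmMorita}]
We may assume $A$ and $B$ are nonzero. Put $p_A=1$ if $A$ is unital and $p_A=\chi$ otherwise, and define $p_B$ similarly. By Lemma \ref{LemBasic}, these projections are full, and $B$ contains any finite number of orthogonal projections equivalent to $p_B$. So each $M_n(p_BBp_B)$ is isomorphic to a full corner of $B$. If $A$ and $B$ are Morita equivalent, there is therefore an isomorphism
\[
\phi\colon p_AAp_A\to qBq
\]
with $q\in B$ a full projection.

Suppose that $B=C_\cG$ is regular; we show that $A=B$. Since $J\cap B$ is a proper ideal, $q\notin J$. Hence $\E\phi(\chi)\ne0$, by Corollary \ref{CorChi} if $A$ is unital and trivially otherwise.

If $A$ were exceptional, Lemma \ref{LemAdditive}(c) would give a rank one projection $e\le\chi$ with $\phi(e)\notin J$. The corner $\phi(e)B\phi(e)=\phi(eAe)$ is one dimensional. On the other hand, Lemma \ref{LemIdeal} provides a nonnull set $S$ of finite measure such that $\chi_S\phi(e)\chi_S$ is invertible on $L^2(S)$. Then $h\mapsto\phi(e)h\phi(e)$ is injective on $L^\infty(S)\subseteq B$, a contradiction. So $A=C_\cF$ is regular, and $\cF\preceq\cG$ by Theorem \ref{ThmKey}. By symmetry, $\cG\preceq\cF$.

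To see that the types agree, suppose by symmetry that $A$ is unital and $B$ is not. By Lemma \ref{LemIdeal}, the ideal of $B$ generated by $\phi(\chi)$ contains a nonzero $\chi_S$, so it is all of $B$. Thus $\phi(\chi)$ is full in $qBq$, and $\chi$ is full in $A$. But $\chi$ lies in the proper ideal $A\cap\Cb$. So the types agree, and $A=B$ by Proposition \ref{PropBES}.

It remains to compare the exceptional algebras. The full corner $\chi\Cb\chi$ is isomorphic to $\cB(H)$, so $\Cb$ and $\cB(H)$ are Morita equivalent. They have just one nontrivial ideal, whereas $\Cf$ has at least two, namely $\cK(H)$ and $\Cb$. This settles Morita equivalence.

Stable isomorphism implies Morita equivalence and preserves $\sigma$-unitality. So it suffices to check that $\Cb$ is not $\sigma$-unital. If it were, some sequence $(\chi_{Z_n})$ with $\mu(Z_n)<\infty$ would be an approximate unit. Choose $Z_n'$ disjoint from $Z_n$ with $0<\mu(Z'_n)\le2^{-n}$, and put $Z=\bigcup_nZ_n'$. Then $\chi_Z\in\Cb$, but $\|(1-\chi_{Z_n})\chi_Z\|=1$ for all $n$.
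\end{proof}

\subsection{Degenerate homomorphisms}

The next proof starts from the fact that a spectral gap puts the projection onto the constants in the \cstar-algebra generated by the Koopman operators. This idea is familiar from \cite{DN,dLVW}.

\begin{proposition}\label{PropCorner}
Every nonzero $A\in\PP$ contains a projection $q$ with $qAq\cong\cB(H)$. Hence any two nonzero members of $\PP$ embed into each other.
\end{proposition}

\begin{proof}
Let $W$ be a countably infinite product of copies of $\R$ with the standard Gaussian measure, and identify $W\times W$ with $[0,1]$ as a measure space. By Lemma \ref{LemBasic}(1), $A$ contains the Koopman operators of all measure preserving automorphisms of $W\times W$.

Let $P$ be the projection of $L^2(W)$ onto the constants. Index the coordinates of $W$ by the free group on two generators, acting by shifts. On the orthogonal complement of the constants, the Koopman representation is a multiple of the regular representation. There the average of the generators and their inverses has norm $\sqrt3/2$, by Kesten's theorem \cite{Kesten}. The powers of this average thus converge to $P$ in norm, and so $1\otimes P\in A$.

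We recall second quantization \cite[Chapter 4]{Janson}. The space $L^2(W)$ is the direct sum of the symmetric tensor powers of $\ell^2$. A real contraction $t$ on $\ell^2$ induces the operator $\Gamma(t)$ that acts as $t^{\otimes k}$ on the $k$th summand. The map $\Gamma$ is multiplicative, $\Gamma(0)=P$, and $\Gamma(t)$ is a Koopman operator when $t$ is orthogonal. The same applies to $W\times W$ and $\ell^2\oplus\ell^2$.

Every real contraction $t$ is the upper left corner of an orthogonal operator $O$ on $\ell^2\oplus\ell^2$. Therefore
\[
\Gamma(t)\otimes P=(1\otimes P)\Gamma(O)(1\otimes P)\in A.
\]
As $\eps\to0$, the operators $\eps^{-1}(\Gamma(\eps t)-\Gamma(0))$ converge in norm to the operator that is $t$ on the summand $k=1$ and zero on the others. Real contractions span $\cB(\ell^2)$. So $A\supseteq\cB(qH)$, where $q$ is the tensor product of $P$ with the projection onto that summand.
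\end{proof}

\section{The order structure of $\PP$}\label{SecOrder}

In this last section we prove Theorem \ref{ThmOrder}. We show more, namely that a copy of $\cP(\R)$ can be found immediately above any countably generated regular algebra that is not the largest of its type.

\begin{theorem}\label{ThmInterval}
Let $\cF$ and $\cG$ be admissible families of the same type, with $\cF$ countable and $C_\cF\subsetneq C_\cG$. Then $(\cP(\R),\subseteq)$ embeds into $\{A\in\PP:C_\cF\subseteq A\subseteq C_\cG\}$.
\end{theorem}

The proof rests on the following lemma, in which the subsets $S$ and $T$ range over the positive integers.

\begin{lemma}\label{LemIndependent}
Let $\cF$ be a countable admissible family, and let $g\in\ICOD_0$ satisfy $g\not\preceq\cF$. There are bounded functions $h_S\in\ICOD_0$ with $h_S\le g$ such that
\[
h_T\not\preceq\big\langle\cF\cup\{h_{S'}:S'\subseteq S\}\big\rangle\qquad\text{whenever $T\setminus S$ is infinite}.
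\]
\end{lemma}

\begin{proof}
Enumerate $\cF$, and let $f_n$ be the sum of its first $n$ members. Put $x_0=1$. Given $x_0,\dots,x_{n-1}$, set
\[
L_n=\sum_{1\le m<n}\frac{g(x_m)}{x_m},\qquad k_n(t)=2f_n(t)+2(L_n+1)t.
\]
We have $2^nk_n^{(n)}\preceq\cF$ and $g\not\preceq\cF$. So we can choose $x_n\in(0,x_{n-1}/2)$ with
\begin{equation}\label{EqScales}
2^nk_n^{(n)}(x_n)<g(x_n)\le x_{n-1}.
\end{equation}
Define
\[
h_S(t)=\sum_{n\in S}2^{-n}g(x_n)\min\{t/x_n,1\}.
\]
This function is bounded, increasing, and concave. It is at most $g$, because $g$ is concave and increasing.

Suppose that $n\notin S$, $S'\subseteq S$, and $t\ge x_n$. The terms of $h_{S'}(t)$ with index $m<n$ sum to at most $L_nt$. Those with $m>n$ sum to at most $x_n$, by \eqref{EqScales}. Hence $h_{S'}\le k_n$ on $[x_n,\infty)$. Each member of $\cF$ is also at most $k_n$ once $n$ is large.

Now $k_n(t)\ge2t$, so $k_n$ maps $[x_n,\infty)$ into itself and $2k_n^{(j)}\le k_n^{(j+1)}$. If two increasing functions are at most $k_n^{(j)}$ on $[x_n,\infty)$, with $j\geq1$, then their sum and their composition are at most $k_n^{(2j)}$ there. By induction, for each $w\in\brak{\cF\cup\{h_{S'}:S'\subseteq S\}}$ there is $j$ such that $w\le k_n^{(j)}$ on $[x_n,\infty)$ for all large $n\notin S$. For all large $n\in T\setminus S$ we conclude that
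\[
w(x_n)\le k_n^{(n)}(x_n)<2^{-n}g(x_n)\le h_T(x_n).
\]
Since $x_n\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmInterval}]
By Proposition \ref{PropBES}, $\cF\preceq\cG$ and some $g\in\cG$ satisfies $g\not\preceq\cF$. Let $(h_S)$ be given by Lemma \ref{LemIndependent}. Let $(S_r)_{r\in\R}$ be infinite sets of positive integers with pairwise finite intersections. For $X\subseteq\R$, put
\[
\cF_X=\big\langle\cF\cup\{h_{S_r}:r\in X\}\big\rangle.
\]
This family is admissible, has the same type as $\cF$, and satisfies $\cF\subseteq\cF_X\preceq\cG$. So $C_\cF\subseteq C_{\cF_X}\subseteq C_\cG$, and $X\mapsto C_{\cF_X}$ preserves inclusion.

Suppose $r\notin X$. Any member of $\cF_X$ involves only finitely many sets $S_{r'}$ with $r'\in X$. If $S$ is their union, then $S_r\setminus S$ is infinite. So $h_{S_r}\not\preceq\cF_X$ by Lemma \ref{LemIndependent}. By Proposition \ref{PropBES}, $C_{\cF_{X'}}\subseteq C_{\cF_X}$ therefore implies $X'\subseteq X$.
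\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOrder}]
The set $\cB(H)$ has cardinality $\cc$, so $\PP$ embeds into $\cP(\R)$. For the reverse embedding, apply Theorem \ref{ThmInterval} with $\cF=\brak t$ and $\cG=\brak{t+\sqrt t}$.

The listed consequences are classical properties of $\cP(\R)$, which we recall. The sets $(X\times\{0\})\cup((\R\setminus X)\times\{1\})$, $X\subseteq\R$, form an antichain of cardinality $2^\cc$. Every poset embeds into its own power set by way of principal down-sets. A well-ordered or reverse well-ordered chain in $\cP(\R)$ has at most $\cc$ elements, as one sees by choosing a point in each successive difference.

Finally, let $\lambda$ be the least cardinal with $2^\lambda>\cc$, and order $\{0,1\}^\lambda$ lexicographically. The set $Q$ of eventually zero sequences has cardinality at most $\cc$. The sets $\{q\in Q:q\le s\}$, $s\in\{0,1\}^\lambda$, form a chain of cardinality $2^\lambda$.
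\end{proof}

\begin{remark}
The chains and antichains of \cite{BES} consist of singly generated algebras, of which there are at most $\cc$. Lemma \ref{LemIndependent} improves that form of the result as well. If $T\setminus S$ is finite, then $h_T$ is at most $h_S$ plus a linear function. So, taking $\cF=\brak t$ and $g(t)=\sqrt t$, the map $S\mapsto C_{\brak{t+h_S}}$ induces an order embedding of $\cP(\N)/\mathrm{fin}$. In particular, the singly generated algebras contain antichains of the largest possible cardinality, $\cc$.
\end{remark}

The copy of $\cP(\R)$ in the proof of Theorem \ref{ThmOrder} consists of unital algebras. Combining it with Theorems \ref{ThmRigid} and \ref{ThmMorita}, we obtain the following.

\begin{corollary}
There are unital support expansion \cstar-algebras $(A_X)_{X\subseteq\R}$, pairwise not Morita equivalent, such that a unital $*$-homomorphism $A_X\to A_{X'}$ exists if and only if $X\subseteq X'$.
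\end{corollary}

\end{document}
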